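\documentclass{amsart}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ucat}{\operatorname{{\bf ucat}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{step}{Step}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{conjecture}{Conjecture}
\newtheorem*{convention}{Convention}
\newtheorem{question}{Question}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Unimodal Category and the Exact Range of the Monotonicity Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all manifolds and locally finite CW complexes on which the monotonicity conjecture of Baryshnikov and Ghrist holds. For every pair of exponents, the connected ones are precisely the trees and the circle. On a graph, we prove that the conjectured inequality fails by at most the first Betti number, and that this bound is sharp.

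We also show that no weakened inequality holds for all graphs at once: the unimodal $p$-category of a function on a finite graph can equal two at one prescribed exponent and be arbitrarily large at all the others. The same construction disproves monotonicity for the $\pi_0$-unimodal category, answering a question of Govc.
\end{abstract}

\maketitle

\section{Introduction}

The unimodal category of Baryshnikov and Ghrist \cite{bg} counts the peaks needed to build a function $f:X\to[0,\infty)$, much as the geometric category counts the contractible sets needed to cover a space. A peak here is a {\em unimodal} function, one whose nonempty superlevel sets at positive levels are contractible. Such functions can be combined by taking their pointwise $\ell^p$-norm, $0<p\leq\infty$, and the least number of them that produces $f$ is denoted by $\ucat^p(f)$. This paper is about the dependence of this number on $p$.

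\begin{conjecture}[\cite{bg}, Conjecture 18]
If $0<p_1<p_2\leq\infty$, then every continuous $f:X\to[0,\infty)$ satisfies
\[
\ucat^{p_1}(f)\leq\ucat^{p_2}(f).
\]
\end{conjecture}

To our knowledge, the strongest results on this conjecture are those of Govc \cite{govc}. He proved it for $\RR$, for $S^1$ and for a class of Morse functions on the plane, and disproved it on certain graphs and on $\RR^2$. He remarked that his example with $p_2=\infty$ adapts to every $\RR^m$, $m\geq2$, and stated the corresponding failure for finite $p_2$ as an expectation. Among graphs, his results leave undecided the trees with branch points, the theta graph and the circle with a segment attached, for instance. Later work has concentrated on computation. There is an efficient algorithm for trees \cite{trees}, while on general graphs the problem is NP-hard \cite{assif}.

We decide the conjecture for every manifold and every locally finite CW complex. To measure its failure, fix $0<p_1<p_2\leq\infty$ and define the {\em defect}
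\[
\delta(X)=\sup\{\ucat^{p_1}(f)-\ucat^{p_2}(f)\mid f:X\to[0,\infty),\ \ucat^{p_2}(f)<\infty\}.
\]
The conjecture holds on $X$ for these exponents exactly when $\delta(X)=0$. For a graph $X$, let $\beta(X)$ be its first Betti number and $\nu(X)$ the supremum of the sizes of families of pairwise disjoint cycles in $X$.

\begin{theorem}\label{main}
Let $X$ be a connected manifold or a connected locally finite CW complex. For every pair $0<p_1<p_2\leq\infty$ the following hold.
\begin{enumerate}
\item $\delta(X)=0$ if and only if $X$ is homeomorphic to a tree or to the circle.
\item If $X$ is a graph other than the circle, then $\nu(X)\leq\delta(X)\leq\beta(X)$. In particular, $\delta(X)=\beta(X)$ if its cycles are pairwise disjoint.
\item $\delta(X)<\infty$ if and only if $X$ is homeomorphic to a graph with $\beta(X)<\infty$.
\end{enumerate}
\end{theorem}

No regularity beyond continuity is assumed of the functions. Part (2) supplies, for graphs, a topological measure of the failure of monotonicity, as asked for in the conclusions of \cite{govc}.

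One might still hope to bound $\ucat^{p_1}(f)$ by some function of $\ucat^{p_2}(f)$ alone. One might also hope to rescue the conjecture by asking only that superlevel sets be path-connected. The latter leads to the invariant $\ucat^p_{\pi_0}$, whose monotonicity is part of \cite[Question 2]{govc}. Our second result rules out both possibilities.

\begin{theorem}\label{unbounded}
Let $0<p_0<\infty$.
\begin{enumerate}
\item For every integer $k\geq2$ there is a function $f$ on a finite connected graph such that $\ucat^{p_0}(f)=\ucat^{p_0}_{\pi_0}(f)=2$, while $\ucat^p(f)>k$ for all $p\in(0,\infty]\setminus\{p_0\}$. Moreover, $\ucat_{\pi_0}^p(f)>k$ for all $p\in[p_0/k,\infty]\setminus\{p_0\}$.
\item There is a function $f$ on a connected locally finite graph for which both $\ucat^p(f)$ and $\ucat^p_{\pi_0}(f)$ equal $2$ at $p=p_0$ and are infinite at every other $p\in(0,\infty]$.
\end{enumerate}
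\end{theorem}

Section \ref{bounding} develops a method for constructing unimodal decompositions on graphs. Section \ref{monotonicity} applies it to the conjecture and then presents three counterexamples.

\section{Preliminaries and Previously Known Results}

\subsection{Unimodal Category}

We use the definitions of \cite{govc}, in which compact support is not required.

\begin{definition}[\cite{bg,govc}]
A continuous $u:X\to[0,\infty)$ is {\em unimodal} if it attains a positive maximum and $\{u\geq c\}$ is contractible whenever $0<c\leq\max u$. A point where the maximum is attained is a {\em mode}. The {\em $\ell^p$-combination} of $u_1,\ldots,u_n$ is $(\sum_i u_i^p)^{1/p}$ for $0<p<\infty$ and $\max_i u_i$ for $p=\infty$. We write $\ucat^p(f)$ for the least $n\geq0$ such that $f$ is the $\ell^p$-combination of $n$ unimodal functions, or $\infty$ if there is none, and we put $\ucat=\ucat^1$. Replacing ``contractible'' by ``path-connected'' defines {\em $\pi_0$-unimodal} functions and $\ucat^p_{\pi_0}$.
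\end{definition}

\begin{convention}
Functions are continuous. The words ``increasing'' and ``decreasing'' are meant in the weak sense. Manifolds are Hausdorff and second countable, and may have boundary.
\end{convention}

Positive powers of unimodal functions are unimodal. This gives the following relation, see \cite[Lemma 9]{bg} and \cite[Section 4.1]{govc}, which holds equally for $\ucat_{\pi_0}$:
\begin{equation}\label{powers}
\ucat^p(f^t)=\ucat^{pt}(f),\qquad 0<t<\infty.
\end{equation}
The set $\{u>0\}$ is connected for unimodal $u$, and an $\ell^p$-combination dominates each of its terms. Hence:

\begin{observation}\label{additive}
The number $\ucat^p(f)$ does not change when $f$ is restricted to $\{f>0\}$. If the sets $\{f_i>0\}$, $1\leq i\leq r$, are pairwise disjoint, then $\ucat^p(\sum_i f_i)=\sum_i\ucat^p(f_i)$.
\end{observation}

\subsection{Graphs}

A {\em graph} is the realization of a locally finite simplicial complex of dimension at most one. A {\em cycle} is an embedded circle, and a {\em tree} is a connected graph without cycles. Thus $\RR$ and all intervals are trees. A nonempty subset of a graph is contractible exactly when it is connected and contains no cycle, and then any two of its points are joined by a unique arc in it. Since cycles are compact, we obtain the following criterion.

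\begin{observation}\label{criterion}
A function $u\geq 0$ on a graph is unimodal with mode $m$ if and only if the set $U=\{u>0\}$ contains $m$, is connected, contains no cycle, and $u$ decreases along each arc in $U$ that starts at $m$.

In particular, a unimodal function has a zero on every cycle. A function that is linear on edges is unimodal if the vertices where it is positive induce a tree on which it decreases away from one vertex.
\end{observation}

\section{Bounding the Unimodal Category}\label{bounding}

In Sections \ref{flows} and \ref{decompositions}, $X$ is a finite connected graph with at least one edge, which we subdivide as needed.

\subsection{Flows}\label{flows}

On each edge, we retain from a decomposition only the sum of its decreasing terms and the sum of its increasing terms. This grouping appears for trees in \cite{trees} and is related to the Jordan decomposition used in \cite{govc}. It is useful here because it behaves well under a change of exponent. For an oriented edge $e$, let $\bar e$ denote its reverse, and write $e\to v$ if $e$ ends at $v$.

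\begin{definition}
A {\em flow} for $g:X\to[0,\infty)$ assigns to each oriented edge $e$ a function $F_e:e\to[0,\infty)$, decreasing along $e$, so that $F_e+F_{\bar e}=g$ on $e$ and
\[
s(v):=g(v)-\sum_{e\to v}F_e(v)\geq0
\]
at each vertex $v$. A vertex with $s(v)>0$ is a {\em source}. For a vertex $v$ of a cycle $C$, put
\[
j_C(v)=g(v)-\sum_{e\to v,\ e\subseteq C}F_e(v)\geq 0.
\]
The flow is {\em ample} if $\sum_{v\in C}j_C(v)\geq\max_C g$ for every cycle $C$.
\end{definition}

A flow survives subdivision of edges, with $s=0$ and $j_C=0$ at the new vertices.

\begin{proposition}\label{existence}
Let $0<p_1<p_2\leq\infty$ and $1\leq\ucat^{p_2}(f)=n<\infty$. Then, on some subdivision of $X$, the function $g=f^{p_1}$ has an ample flow with at most $n$ sources.
\end{proposition}

\begin{proof}
Choose unimodal $u_1,\ldots,u_n$ with $f^{p_2}=\sum_i u_i$ if $p_2<\infty$, and with $g=\max_i u_i$ if $p_2=\infty$. Choose modes $m_i$ and let $U_i=\{u_i>0\}$. Being connected, $U_i$ has finitely many boundary points. Make these and the $m_i$ into vertices. Let $E_i$ be the set of edges whose interior lies in $U_i$, oriented away from $m_i$ within $U_i$. Then $u_i$ decreases along the edges of $E_i$ and vanishes on all other edges. Exactly one edge of $E_i$ ends at each vertex of $U_i\setminus\{m_i\}$, and none ends at $m_i$.

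{\bf Case 1:} $p_2<\infty$. Put $h=\sum_i u_i$ and $L_e=\sum_{i:\,e\in E_i}u_i|_e$. This is a flow for $h$ with $s(v)=\sum_{i:\,m_i=v}u_i(v)$. To see that it is ample, let $x$ be a point of a cycle $C$. The number $j_C(v)$ is the sum of $u_i(v)$ over those $i$ for which no edge of $E_i$ contained in $C$ ends at $v$. If $u_i(x)>0$, the arc in $U_i$ from $m_i$ to $x$ first meets $C$ at such a vertex $v$, and $u_i(v)\geq u_i(x)$. Summing over $i$ gives $\sum_v j_C(v)\geq h(x)$.

Now let $q=p_1/p_2<1$, so that $g=h^q$. The function
\[
\Phi(L,R)=L(L+R)^{q-1},\qquad \Phi(0,0)=0,
\]
is continuous on $[0,\infty)^2$ and decreasing in $R$. It is increasing in $L$, since $\partial_L\Phi=(qL+R)(L+R)^{q-2}$. Hence $F_e=\Phi(L_e,L_{\bar e})$ decreases along $e$, and $F_e+F_{\bar e}=g$. Passing from $L$ to $F$ multiplies $s(v)$ and $j_C(v)$ by $h(v)^{q-1}$ if $h(v)>0$, and leaves them zero otherwise. So $F$ is a flow with the same sources. It is ample because $h(v)^{q-1}\geq(\max_C h)^{q-1}$ for $v\in C$ with $h(v)>0$.

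{\bf Case 2:} $p_2=\infty$. For a vertex $v$ with $g(v)>0$, let $i(v)$ be the least $i$ with $u_i(v)=g(v)$. Unless $v=m_{i(v)}$, {\em select} the edge of $E_{i(v)}$ that ends at $v$. If this edge starts at $v'$, then $g(v')\geq g(v)$. In case of equality, $i(v')\leq i(v)$. If this is also an equality, $v'$ is closer than $v$ to $m_{i(v)}$ in $U_{i(v)}$. Consequently there is no closed walk along selected edges. In particular, $e$ and $\bar e$ are never both selected.

On each edge, $g$ is a maximum of monotone functions, so it first decreases and then increases. On a selected edge $e\to v$ we have $g\geq u_{i(v)}\geq g(v)$, so $g$ decreases along $e$, and we put $F_e=g$, $F_{\bar e}=0$. If neither $e$ nor $\bar e$ is selected, parametrize $e$ by $t\in[0,1]$, let $g|_e$ be minimal at $t_0$, and put
\[
F_e(t)=g(\min\{t,t_0\})-tg(t_0),\qquad F_{\bar e}(t)=g(\max\{t,t_0\})-(1-t)g(t_0).
\]
Each of these two functions vanishes at the end of its oriented edge. We obtain a flow whose sources are among the $m_i$. Given a cycle $C$ with $\max_Cg>0$, start at a vertex where this maximum is attained and follow selected edges backwards for as long as they lie in $C$. The walk stops at a vertex $v$ with $j_C(v)=g(v)=\max_Cg$. Thus the flow is ample.
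\end{proof}

\subsection{From Flows to Decompositions}\label{decompositions}

To turn a flow into a decomposition, we must keep the summands from wrapping around cycles. We do this by introducing additional modes.

\begin{definition}
A finite subset $S$ of a finite graph is {\em admissible} if no cycle meets $S$ in exactly one point, and no two distinct cycles that miss $S$ share an edge. The number of cycles that miss $S$ is denoted by $r(S)$.
\end{definition}

\begin{proposition}\label{decomposition}
Suppose $g$ has an ample flow with set of sources $\Sigma$, and $S$ is admissible. Then
\[
\ucat(g)\leq|\Sigma\cup S|+r(S).
\]
\end{proposition}

\begin{proof}
Make the points of $S$ into vertices. On each cycle $C$ that misses $S$, insert a new vertex $z_C$ in the interior of an edge. Then $j_C(z_C)=0$, so
\begin{equation}\label{ample}
\sum_{v\in C,\ v\neq z_C}j_C(v)\geq\max_Cg.
\end{equation}
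Let $S'$ consist of $S$ and the points $z_C$. For each oriented edge $e\to v$ with $v\in S'$ in turn, parametrized by $t\in[0,1]$, subtract $tF_e(v)$ from $F_e$ and add it to $F_{\bar e}$. This preserves monotonicity and nonnegativity, and changes no value at a vertex other than $v$. We arrive at a flow with $s=g$ on $S'$, with $s$ unchanged elsewhere, and still satisfying \eqref{ample}.

Cut $X$ open at $S'$, replacing each $v\in S'$ by one {\em new leaf} for each edge at $v$. The result is a forest $T$ carrying a flow for $g$, with $s=g$ at the new leaves. Each cycle $C$ that misses $S$ becomes a path $P_C$ between the two leaves $z_C^+,z_C^-$ over $z_C$. No two of these paths share an edge.

For each vertex $v$ of $T$ we construct a function $w_v\geq0$ on $T$ that has $w_v(v)=s(v)$, decreases away from $v$ and vanishes on the other components. Say that $v$ is {\em behind} an oriented edge $e$ if they lie in the same component and $e$ points away from $v$. We shall arrange that
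\begin{equation}\label{behind}
\sum_{v\text{ behind }e}w_v=F_e\quad\text{on }e.
\end{equation}
We define these functions on $e$ by induction on the number of vertices behind $e$. Their values at the initial vertex $x$ of $e$ are already known, and sum to
\[
s(x)+\sum_{e'\to x,\ e'\neq\bar e}F_{e'}(x)=g(x)-F_{\bar e}(x)=F_e(x).
\]
If $e$ lies in no $P_C$, put $w_v=\frac{w_v(x)}{F_e(x)}F_e$ on $e$, where $0/0$ is read as $0$. If $e\subseteq P_C$, exactly one of $z_C^\pm$ is behind $e$. Call it $z$, let $d_e=F_e(x)-w_z(x)$, and put
\[
w_z=\max\{F_e-d_e,0\},\qquad w_v=\frac{w_v(x)}{d_e}\min\{F_e,d_e\}\quad\text{for the other $v$ behind $e$}.
\]
Thus $w_z$ absorbs the whole decrease until it is exhausted, much as in the sweeping algorithm of \cite{bg}. In both cases \eqref{behind} holds. Adding \eqref{behind} for $e$ and $\bar e$ gives $\sum_vw_v=g$. In particular, at a new leaf $v$ all the functions other than $w_v$ vanish.

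We claim that for two different leaves $v,v'$ over the same point of $S'$, the sets $\{w_v>0\}$ and $\{w_{v'}>0\}$ are disjoint. If the point is in $S$, the two leaves lie in different components of $T$, since a path between them would give a cycle of $X$ meeting $S$ exactly once.

It remains to treat the functions $w^\pm$ belonging to $z_C^\pm$. If both are positive at a point, they are both positive at the nearest point $y$ of $P_C$. Let $z_C^+=x_0,x_1,\ldots,x_k=z_C^-$ be the vertices of $P_C$, let $e_l$ be the edge from $x_{l-1}$ to $x_l$, and let $y\in e_i$. We have $d_{e_1}=0$. For $1\leq l<i$ we have $w^+(x_l)>0$, hence $w^+(x_l)=F_{e_l}(x_l)-d_{e_l}$, and so
\[
d_{e_{l+1}}=F_{e_{l+1}}(x_l)-F_{e_l}(x_l)+d_{e_l}=j_C(x_l)+d_{e_l}.
\]
Therefore $d_{e_i}=\sum_{l=1}^{i-1}j_C(x_l)$, and symmetrically $d_{\bar e_i}=\sum_{l=i}^{k-1}j_C(x_l)$. Positivity of $w^\pm(y)$ now yields
\[
g(y)=F_{e_i}(y)+F_{\bar e_i}(y)>d_{e_i}+d_{\bar e_i}=\sum_{l=1}^{k-1}j_C(x_l),
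\]
contrary to \eqref{ample}. This proves the claim.

Finally, we return to $X$. If $v$ is not a new leaf, $w_v$ vanishes at all new leaves. It descends to a function on $X$ which is unimodal if $v\in\Sigma$ and zero otherwise. For $x\in S'$, the sum of the $w_v$ over the leaves $v$ over $x$ equals $g(x)$ at each of these leaves and vanishes at the other new leaves, so it descends to $X$ as well. By the claim, each of its nonempty superlevel sets at a positive level is a union of trees that meet only at $x$. Hence it is unimodal or zero. We have written $g$ as a sum of at most $|\Sigma\cup S|+r(S)$ unimodal functions.
\end{proof}

\subsection{Small Admissible Sets}

The extremal choice in the next proof is of the kind used to find non-separating cycles, see \cite{thomassen}. Recall that every cycle of a finite graph lies in a single block (a maximal connected subgraph with no cut vertex of its own), that two blocks share at most one vertex, and that $\beta$ is additive over blocks.

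\begin{lemma}\label{admissible}
Every finite graph $X$, connected or not, has an admissible set $S$ with $|S|+r(S)\leq\beta(X)$.
\end{lemma}

\begin{proof}
We use induction on $\beta(X)$. If no two cycles share an edge, they are linearly independent in homology and $S=\emptyset$ works. Otherwise some block $B$ has $\beta(B)\geq2$. Choose a subgraph $K\subseteq B$ which is minimal subject to two conditions: $K$ contains a cycle, and the space $W=B\setminus K$ is nonempty and connected. Such subgraphs exist, since we may remove one open edge from $B$. Let $A$ be the set of vertices of $K$ in the closure of $W$. As $B$ has no cut vertex, $|A|\geq2$.

Moving a vertex of $A$ and its open edges from $K$ to $W$ keeps $W$ connected. By minimality, {\em every cycle of $K$ contains all of $A$}. Each component of $K$ meets $A$, so $K$ is connected.

Call a pair $(v,e)$ a {\em port} if $v\in A$ and $e$ is an edge at $v$ with interior in $W$. Let $k$ be the number of ports. Then
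\[
\beta(B)=\beta(K)+\beta(W)+k-1\geq\beta(W)+k=\beta(B\setminus A)+k.
\]
We associate a point to each port. For one port at each $v\in A$, this is $v$ itself. For each remaining port $(v,e)$, it is an interior point of $e$ close to $v$. This gives $k$ distinct points, which include $A$.

Next, suppose another block $B'$ contains a vertex $v\in A$ and has $d$ edges at $v$. Choose an interior point on all but one of these edges. Since $B'\setminus\{v\}$ is connected, the number of these points is $d-1=\beta(B')-\beta(B'\setminus\{v\})$. Do this for every such block, and let $S_0$ be the set of all the points chosen. If $X'$ is obtained from $X$ by deleting $A$ and the open edges at $A$, then
\[
0<|S_0|\leq\beta(X)-\beta(X').
\]

A cycle meets $S_0$ if and only if it meets $A$, so the cycles that miss $S_0$ are those of $X'$. Let $C$ be a cycle that meets $A$. If $C\subseteq K$, it contains $A$. If $C\subseteq B$ and $C\not\subseteq K$, it uses at least two ports and contains their associated points. If $C$ lies in another block, it contains a vertex $v\in A$ and a chosen point on at least one of its two edges at $v$. In all cases $|C\cap S_0|\geq2$. The union of $S_0$ with the set given by the inductive hypothesis for $X'$ has the required properties.
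\end{proof}

\section{The Monotonicity Conjecture}\label{monotonicity}

Except in Section \ref{second}, the exponents $0<p_1<p_2\leq\infty$ are fixed and $q=p_1/p_2\in[0,1)$.

\subsection{The Bound for Graphs and the Proof for Trees and the Circle}

\begin{theorem}\label{betti}
Every function $f:X\to[0,\infty)$ on a connected graph satisfies
\[
\ucat^{p_1}(f)\leq\ucat^{p_2}(f)+\beta(X).
\]
If $X$ is a circle, the term $\beta(X)$ can be omitted.
\end{theorem}

\begin{proof}
Let $g=f^{p_1}$, so that $\ucat^{p_1}(f)=\ucat(g)$. We may assume that $X$ is not a point, that $\beta(X)<\infty$, and that $f$ is the $\ell^{p_2}$-combination of unimodal functions $u_1,\ldots,u_n$, where $n=\ucat^{p_2}(f)\geq1$. For finite $X$, the inequality follows from Propositions \ref{existence} and \ref{decomposition} and Lemma \ref{admissible}.

For infinite $X$, choose a finite connected subgraph $X_0$ containing all cycles, a mode of each $u_i$ and at least one edge. Then $X$ is obtained from $X_0$ by attaching trees at single points. Let $\rho:X\to X_0$ collapse these trees. By Observation \ref{criterion}, each $u_i|_{X_0}$ is unimodal, and each $u_i$ decreases along the arc from $\rho(x)$ to $x$. So does $g$. Decompose $g|_{X_0}$ into at most $n+\beta(X)$ unimodal summands and extend each summand $w$ by
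\[
w(x)=\frac{w(\rho(x))}{g(\rho(x))}\,g(x),
\]
reading $0/0$ as $0$. The extensions sum to $g$ and are unimodal by Observation \ref{criterion}.

Now let $X$ be a circle. If $n=1$, then $f$ is unimodal and we are done. If $n\geq2$, any set $S$ of $n$ points containing the sources of the flow from Proposition \ref{existence} is admissible with $r(S)=0$. Proposition \ref{decomposition} gives $\ucat(g)\leq n$.
\end{proof}

The cases of $\RR$ and $S^1$ recover the results of \cite[Section 4.1]{govc} by a different argument. Each component of an open subset of a graph is homeomorphic to a graph, so Observation \ref{additive} gives the following refinement.

\begin{corollary}\label{support}
On any graph, $\ucat^{p_1}(f)\leq\ucat^{p_2}(f)+\beta(\{f>0\})$. In particular, $\ucat^p(f)$ is monotone in $p$ whenever $f$ has a zero on every cycle.
\end{corollary}

\subsection{Graphs: First Counterexample}

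We borrow two devices from \cite[Section 4.2]{govc}: high peaks locate the summands, and a cycle forces each summand to vanish somewhere. Placing both peaks on the same edge makes the example fit next to any cycle.

\begin{proposition}\label{lollipop}
If $X$ is a connected graph other than the circle, then $\delta(X)\geq\nu(X)$.
\end{proposition}

\begin{proof}
Divide each edge of $X$ into ten parts. Let $C$ be a cycle. Some vertex $c\in C$ lies on an edge not in $C$, and we let $cs_1s_2s_3$ be the path leaving $c$ along this edge. Choose non-adjacent vertices $y_1,y_2\in C\setminus\{c\}$ and put $H=4^{1/p_1}$. Define $u_1,u_2$ to be linear on edges, with $u_i=1$ at the vertices of $C$ other than $y_i$, with
\[
u_1(s_1)=u_1(s_2)=1,\qquad u_1(s_3)=H,\qquad u_2(s_1)=H,
\]
and with all other vertex values zero. Both functions are unimodal. Let $f$ be their $\ell^{p_2}$-combination and $g=f^{p_1}$. Then
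\[
g\geq1\text{ on }C,\qquad g(c)=2^q<2,\qquad g(s_1)\geq4,\qquad g(s_2)=1,\qquad g(s_3)=4.
\]
Having no zero on $C$, neither $f$ nor $g$ is unimodal. Thus $\ucat^{p_2}(f)=2$.

Suppose $g=v_1+v_2$ with $v_1,v_2$ unimodal, numbered so that $v_1(s_3)\geq2$. Since $s_2$ separates $s_1$ from $s_3$ in $\{g>0\}$ and $v_1(s_2)\leq1$, we have $v_1(s_1)\leq1$, and so $v_2(s_1)\geq3$. Each $v_i$ has a zero on $C$, at which the other summand is at least $1$. Both sets $\{v_i\geq1\}$ therefore connect a point of $\{s_1,s_3\}$ to $C$, and both contain $c$. This contradicts $g(c)<2$. Hence $\ucat^{p_1}(f)\geq3$.

For disjoint cycles the sets $\{f>0\}$ constructed in this way are disjoint, and Observation \ref{additive} finishes the proof.
\end{proof}

\subsection{Graphs: Second Counterexample}\label{second}

Here we prove Theorem \ref{unbounded}. Fix an integer $k\geq2$. Put $M=2^k+1$ and $a_i=i/M$ for $1\leq i\leq M$, and choose $1=b_1>b_2>\ldots>b_{M+1}>0$ so that
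\begin{equation}\label{scales}
4k^3b_{i+1}^{1/(2k)}<\frac{b_i}{4M},\qquad 1\leq i\leq M.
\end{equation}

\begin{lemma}\label{overlap}
Let $\frac1k\leq p<1$, $\omega(a,b)=a^p+b^p-(a+b)^p$ and $\epsilon_i=\omega(1,b_i)$. Then $\omega$ is increasing in both variables, and
\[
\omega(a_i,b_i)-\omega(a_h,b_i)>k\epsilon_{i+1}\qquad\text{for }1\leq h<i\leq M.
\]
\end{lemma}

\begin{proof}
Monotonicity follows from
\[
\omega(a,b)=p(1-p)\int_0^a\int_0^b(s+t)^{p-2}\,\mathrm dt\,\mathrm ds.
\]
On $(0,1]^2$ we have $\frac14\leq(s+t)^{p-2}\leq(st)^{p/2-1}$. Hence
\[
\frac{\omega(a_i,b_i)-\omega(a_h,b_i)}{p(1-p)}\geq\frac{b_i}{4M},\qquad
\frac{\epsilon_{i+1}}{p(1-p)}\leq\frac4{p^2}b_{i+1}^{p/2}\leq4k^2b_{i+1}^{1/(2k)},
\]
and \eqref{scales} applies.
\end{proof}

Let $G$ be the union of a triangle $oc_1c_2$, the paths $oz_ix_i$ for $1\leq i\leq M$, and the paths $z_iy_{hi}w_{hi}x_h$ for $1\leq h<i\leq M$. Vertices with different names are distinct. Define $u_1,u_2$ to be linear on edges, with the following values:
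\[
\begin{array}{c|ccccccc}
&o&c_1&c_2&z_i&x_i&y_{hi}&w_{hi}\\\hline
u_1&1&1&0&a_i&a_i&0&a_h\\
u_2&1&0&1&b_i&0&b_i&b_i
\end{array}
\]
The vertices where $u_1>0$ induce the tree formed by $oc_1$, the paths $oz_ix_i$ and the edges $x_hw_{hi}$. Those where $u_2>0$ induce the tree formed by $oc_2$, the edges $oz_i$ and the paths $z_iy_{hi}w_{hi}$. So both functions are unimodal with mode $o$. Put $f=u_1+u_2$.

Call $v:G\to[0,\infty)$ {\em rooted} if each point $x$ is joined to $o$ by an arc on which $v\geq v(x)$.

\begin{proposition}\label{rooted}
Suppose $f$ is the $\ell^p$-combination of rooted functions $v_1,\ldots,v_k$, where $p\neq1$. Then $p<\frac1k$, and some $v_j$ has no zero on the triangle $oc_1c_2$.
\end{proposition}

\begin{proof}
An arc from $w_{hi}$ to $o$ passes through $x_h$ or $y_{hi}$, so
\begin{equation}\label{peak}
v_j(w_{hi})\leq\max\{v_j(x_h),v_j(y_{hi})\}.
\end{equation}

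{\bf Case 1:} $1<p\leq\infty$. By \eqref{peak}, $f(w_{12})=a_1+b_2$ is at most the $\ell^p$-norm of $(f(x_1),f(y_{12}))=(a_1,b_2)$. This is impossible.

In the remaining cases we replace $v_j$ by the rooted function $v_j^p$, so that $\sum_jv_j=f^p$.

{\bf Case 2:} $\frac1k\leq p<1$. Summing \eqref{peak} over $j$ and using $\min\{s,t\}=s+t-\max\{s,t\}$, we get
\begin{equation}\label{minimum}
\sum_j\min\{v_j(x_h),v_j(y_{hi})\}\leq\omega(a_h,b_i)\leq\epsilon_i\qquad(h<i).
\end{equation}
An arc from $x_i$ to $o$ on which $v_j\geq v_j(x_i)$ passes through $z_i$ or through some $y_{il}$ with $l>i$. In the latter case \eqref{minimum} gives $v_j(x_i)\leq\epsilon_l\leq\epsilon_{i+1}$. In either case,
\begin{equation}\label{feed}
v_j(x_i)\leq v_j(z_i)+\epsilon_{i+1}.
\end{equation}

Let $Z_i=\{j\mid v_j(x_i)\leq\epsilon_{i+1}\}$. Since $M>2^k$, there are $h<i$ with $Z_h=Z_i$. Write $y=y_{hi}$. We claim that for each $j$,
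\begin{equation}\label{key}
v_j(x_i)+v_j(y)-\min\{v_j(x_h),v_j(y)\}\leq v_j(z_i)+\epsilon_{i+1}.
\end{equation}
If $v_j(y)\leq v_j(x_h)$, this is \eqref{feed}. Suppose $v_j(y)>v_j(x_h)$. An arc from $y$ to $o$ on which $v_j\geq v_j(y)$ then avoids $x_h$, so it passes through $z_i$, and $v_j(y)\leq v_j(z_i)$. Furthermore, \eqref{minimum} gives $v_j(x_h)\leq\epsilon_i\leq\epsilon_{h+1}$. Thus $j\in Z_h=Z_i$, that is, $v_j(x_i)\leq\epsilon_{i+1}$. This proves \eqref{key}.

Summing \eqref{key} over $j$ and applying \eqref{minimum} yields
\[
a_i^p+b_i^p-\omega(a_h,b_i)\leq(a_i+b_i)^p+k\epsilon_{i+1},
\]
which contradicts Lemma \ref{overlap}.

{\bf Case 3:} $p<\frac1k$. Choose $j$ with $v_j(o)\geq2^p/k$. Rooted functions are maximal at $o$, so the sum of the other functions is everywhere at most
\[
2^p(1-\tfrac1k)\leq(1+\tfrac1k)(1-\tfrac1k)<1.
\]
Since $f\geq1$ on the triangle, $v_j$ has no zero there.
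\end{proof}

\begin{proof}[Proof of Theorem \ref{unbounded}]
By \eqref{powers} we may assume $p_0=1$. Let $X_k$ consist of $k+1$ copies of $G$ glued at $o$, and define $u_1,u_2,f$ as above on each copy. The functions $u_1,u_2$ remain unimodal. Suppose $f$ is the $\ell^p$-combination of at most $k$ functions that are $\pi_0$-unimodal, and choose a mode of each. Some copy of $G\setminus\{o\}$ contains none of these modes. Every arc from this copy to one of the modes passes through $o$, so the restrictions of our functions to this copy of $G$ are rooted. Add zero functions to make their number $k$.

Proposition \ref{rooted} now excludes every $p\neq1$ with $p\geq\frac1k$. If the functions are unimodal, each has a zero on the triangle, so every $p\neq1$ is excluded. In particular, $f$ is not itself $\pi_0$-unimodal, and $\ucat(f)=\ucat_{\pi_0}^1(f)=2$. This proves (1).

For (2), attach $X_2,X_3,\ldots$ by their points $o$ to the successive vertices of a ray, and put $u_1=u_2=1$ on the ray. Both functions are still unimodal. Given $p\neq1$, the preceding argument applies to $X_k$ inside this graph for every $k\geq\max\{2,1/p\}$. Hence $\ucat^p(f)\geq\ucat_{\pi_0}^p(f)=\infty$.
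\end{proof}

\begin{remark}
The failure for $\ucat$ is unbounded at $p_0=\infty$ too. Let $f=1$ on a wedge of $k+1$ circles. It is the maximum of two unimodal functions, each equal to $1$ except for one dip to zero on each circle, with all the dips disjoint. If it were a sum of at most $k$ unimodal functions, then on some circle every summand would be bounded by its value at the wedge point. All summands would then be constant on that circle, although each has a zero on it. So $\ucat^p(f)>k$ for all $p<\infty$.
\end{remark}

\subsection{Euclidean Space}

The planar example of \cite[Section 4.4]{govc} forces two paths to cross, which cannot be done in higher dimensions. We keep its description by distance functions, but force a path to cross an $(m-1)$-dimensional disc instead.

Let $m\geq2$ and $Y=(\RR/8\ZZ)\times\RR^{m-1}$, with coordinates $(\theta,y)$. Since $Y\cong(\RR^2\setminus\{0\})\times\RR^{m-2}$, we regard it as an open subset of $\RR^m\subseteq S^m$. We use the $\infty$-distance $d$ in the coordinates $(\theta,y)$, and write $|y|$ for the $\infty$-norm. Let $D=\{|y|\leq2\}$, $V=(\RR/8\ZZ)\times D$ and $e=(1,0,\ldots,0)\in\RR^{m-1}$. Define
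\begin{align*}
K_1&=(\{0\}\times D)\cup([-2,2]\times\partial D)\cup([-1,0]\times\{e\}),&a&=(-1,e),\\
K_2&=(\{4\}\times D)\cup([2,6]\times\partial D)\cup([-1,4]\times\{0\}),&b&=(-1,0).
\end{align*}
Each $K_i$ consists of a cross-section of the solid torus $V$, one half of $\partial V$, and a segment. It deformation retracts onto the cross-section, so it is contractible. The segment of $K_2$ pierces the cross-section of $K_1$ at $o=(0,0)$. With $H=4^{1/p_1}$, put
\begin{align*}
u_1(x)&=\max\{0,\ 1-4d(x,K_1),\ H(1-4d(x,a))\},\\
u_2(x)&=\max\{0,\ 1-4d(x,K_2),\ H(1-4d(x,b))\}.
\end{align*}
Let $f$ be the $\ell^{p_2}$-combination of $u_1$ and $u_2$. It has compact support, and we extend it by zero to $\RR^m$.

\begin{proposition}\label{euclid}
We have $\ucat^{p_2}(f)=2$ and $\ucat^{p_1}(f)\geq3$.
\end{proposition}

Write $g=f^{p_1}$ and $Q=\{g\geq1\}$, and let $N_x$ be the open cube of radius $\frac14$ about $x$. Within $\{|y|\leq\frac32\}$, the functions $u_1$ and $u_2$ are simultaneously positive only on $N_o$. The following properties can therefore be read off from the definitions.

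\begin{observation}\label{values}
The function $g$ satisfies:
\begin{itemize}
\item $g(a)=g(b)=4$, and $g\leq2^q<2$ outside $N_a\cup N_b$;
\item $g\geq1$ on $\partial V$;
\item on $\{|y|\leq\frac32\}\setminus(N_a\cup N_b\cup N_o)$ we have $g\leq1$, with equality exactly at the points of $K_1\cup K_2$.
\end{itemize}
\end{observation}

By the {\em degree} of a loop in $Y$ we mean the degree of its $\theta$-coordinate. We use Alexander duality \cite[Section 6.2]{spanier} in the following form: for a nonempty compact $A\subsetneq S^m$, the group $H_1(S^m\setminus A)$ is isomorphic to the reduced \v Cech cohomology of $A$ in degree $m-2$. In particular, it vanishes if $A$ is contractible.

\begin{proof}[Proof of Proposition \ref{euclid}]
We first check that $u_i$ is unimodal. For $1<c\leq H$, the set $\{u_i\geq c\}$ is a cube or a point. For $0<c\leq1$, it is a union of closed neighborhoods, of radii less than $\frac14$, of the cells of the integer lattice that make up $K_i$. Let $\rho:\RR\to\RR$ send $[n-\frac14,n+\frac14]$ to $n$ for each integer $n$, and be linear in between. Applied to all coordinates, $\rho$ maps each of these neighborhoods into its cell. The linear homotopy from the identity to $\rho$ preserves each neighborhood and each cell. So $\{u_i\geq c\}$ is homotopy equivalent to $K_i$, as required.

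Since $\partial V\subseteq Q$, the set $Q$ contains a loop of degree one. Hence neither $f$ nor $g$ is unimodal, and $\ucat^{p_2}(f)=2$.

Suppose now that $g=v_1+v_2$ with $v_1,v_2$ unimodal, numbered so that $v_1(a)\geq2$. The connected set $\{v_1\geq2\}$ lies in the disjoint union $N_a\cup N_b$, so $v_1(b)<2<v_2(b)$. The sets
\[
A=\{v_1\geq1\},\qquad B=\{v_2\geq1\}
\]
are thus compact contractible subsets of $Q$, with $a\in A$ and $b\in B$.

\begin{step}\label{linking}
Every loop of degree one in $V$ meets both $A$ and $B$.
\end{step}

The open set $U=\{v_2>0\}$ is simply connected, because each of its compact subsets lies in a contractible superlevel set. So $\theta$ lifts to a real-valued function on $U$. Since $g\geq1$ on $\partial V$, we have $\partial V\setminus A\subseteq U$. Let $E$ be the closure of $S^m\setminus V$. The set $\partial V\setminus A$ is closed in the metrizable space $E\setminus A$. By Tietze's theorem, the lift extends from it to a function $\tilde\theta:E\setminus A\to\RR$. Together, $\theta$ on $V\setminus A$ and $\tilde\theta\bmod8$ on $E\setminus A$ define a continuous map $S^m\setminus A\to\RR/8\ZZ$. As $H_1(S^m\setminus A)=0$, every loop in $V\setminus A$ has degree zero. The argument for $B$ is the same. In particular, both $A$ and $B$ meet $\partial V$.

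\begin{step}\label{disjoint}
Let $P_a=Q\cap\big(N_a\cup([-1,0)\times\{e\})\big)$ and $P_b=Q\cap\big(N_b\cup([-1,-\frac12)\times\{0\})\big)$. Then $(0,e)\in A$, and the sets $B\cap P_a$, $A\cap P_b$ and $A\cap B$ are empty.
\end{step}

By Observation \ref{values}, $P_a$ is open and closed in $Q\setminus\{(0,e)\}$. The connected set $A$ contains $a$ and meets $\partial V$, so it contains $(0,e)$. Since $g(0,e)=1$, this point is not in $B$. As $B$ is connected and meets $\partial V$, it misses $P_a$. The same reasoning at the point $(-\frac12,0)$ shows that $A$ misses $P_b$. Finally, $g\geq2$ on $A\cap B$, so $A\cap B\subseteq P_a\cup P_b$, and this intersection is empty.

\begin{step}\label{discs}
The disc $\Delta=\{4\}\times\{|y|\leq1\}$ lies in $B$, and the sphere $\{0\}\times\{|y|=1\}$ lies in $A$.
\end{step}

For $|y|=1$ and $0<\lambda\leq1$, consider the polygonal loop of degree one with successive vertices
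\[
(0,y),\qquad(4,\lambda y),\qquad(7,\tfrac12y),\qquad(8,y).
\]
Its points have the form $(\theta,\tau y)$ with $0<\tau\leq1$. Here $\frac14<\tau<\frac34$ when $\theta$ is within $\frac14$ of $7$, and $\tau>\frac34$ when $\theta$ is within $\frac14$ of $0$ or $8$. Also, $\tau<1$ for $7\leq\theta<8$. So the loop avoids $N_a$, $N_b$ and $N_o$, and meets $Q$ only at $(0,y)$ and $(4,\lambda y)$. By Steps \ref{linking} and \ref{disjoint}, one of these two points lies in $A$ and the other in $B$.

It follows that $\Delta\setminus\{(4,0)\}$, and hence also its closure $\Delta$, is contained in $A\cup B$. Since $\Delta$ is connected, it lies in one of these two disjoint closed sets. From $(0,e)\in A$ we get $(4,e)\in B$. Thus $\Delta\subseteq B$, and consequently $(0,y)\in A$ whenever $|y|=1$.

\begin{step}
Some loop of degree one in $V$ misses $A$.
\end{step}

The box $R=[-\frac32,4]\times\{|y|\leq1\}$ contains $N_b$ and $N_o$ in its interior. By Observation \ref{values},
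\[
Q\cap\partial R\subseteq P_a\cup(\{0\}\times\{|y|=1\})\cup\Delta.
\]
Steps \ref{disjoint} and \ref{discs} then give $B\cap\partial R=\Delta$. Follow a path in $B$ from $b$ to $\partial V$ until it first meets $\partial R$, and continue inside $\Delta$ to $(4,0)$. This is a path in $B\cap R$ from $(-1,0)$ to $(4,0)$. Close it up by the segment $[4,7]\times\{0\}$, which meets $Q$ only in $\{(4,0)\}\cup P_b$. The resulting loop has degree one and misses $A$.

This contradicts Step \ref{linking}, so $\ucat^{p_1}(f)=\ucat(g)\geq3$.
\end{proof}

\subsection{Proof of the Classification}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose first that $\dim X\geq2$. Then $X$ has an open subset homeomorphic to $\RR^m$ for some $m\geq2$. For a manifold this is clear. For a locally finite CW complex, take a nonempty open set that misses the $1$-skeleton and meets only finitely many open cells. Its intersection with one of largest dimension among these cells is open in $X$, and contains the required subset. We can place any number of disjointly supported copies of the function of Proposition \ref{euclid} in this subset. By Observation \ref{additive}, $\delta(X)=\infty$.

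Otherwise $X$ is homeomorphic to a graph. Part (2) follows from Theorem \ref{betti} and Proposition \ref{lollipop}. Trees and the circle have $\delta=0$ by Theorem \ref{betti}, and every other connected graph has $\delta\geq\nu\geq1$. This proves (1).

For (3), it remains to consider a graph with $\beta(X)=\infty$. By local finiteness, deleting finitely many vertices together with their edges leaves the first Betti number infinite. So we can keep choosing cycles disjoint from the earlier ones, and $\delta(X)\geq\nu(X)=\infty$.
\end{proof}

\subsection{Discussion}

In \cite[Question 1]{govc} it is asked whether monotonicity holds for {\em multimodal} functions, whose superlevel sets at positive levels are homotopy equivalent to finite sets. On a graph, such a function has a zero on every cycle, so Corollary \ref{support} gives a positive answer in dimension one. We do not settle this question in higher dimensions. Nor do we determine the exact defect of every graph.

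\begin{question}
What is $\delta(X)$ for a finite graph with $\nu(X)<\beta(X)$? Does it depend on $p_1$ and $p_2$?
\end{question}

\section{Conclusions}

Among manifolds and locally finite CW complexes, the monotonicity conjecture is a statement about trees and the circle, whichever exponents are chosen. On graphs, what survives a decrease of the exponent is the flow of a decomposition. Turning that flow back into unimodal summands costs at most one new summand per independent cycle. This cost is attained, and Theorem \ref{unbounded} shows that it cannot be bounded in terms of the original number of summands.

\end{document}
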